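\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\mathbb G_a}\newcommand{\D}{\mathsf D}\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\gldim}{gldim}\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\title{Periodic trivial extension algebras and rigidity of the Calabi--Yau twist}
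\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Darp\"o, Iyama and Marczinzik related (twisted) periodicity of the trivial extension $T(A)$ to the (twisted) fractional Calabi--Yau property of $A$, and asked whether the twist can be removed. In characteristic zero, we prove that the identity component of the outer automorphism group of a twisted fractionally Calabi--Yau algebra of finite global dimension is a torus, and that the eigenvalues of the twist are algebraic numbers. We deduce the periodicity conjecture for $T(A)$ in characteristic $p>0$ whenever $A$ lifts to characteristic zero together with its simple modules. This covers all algebras of global dimension at most two, all Schurian algebras, and all algebras of a given dimension once $p$ is large. In characteristic zero we obtain the conjecture for algebras with only trivial gradings, and show that periodicity is constant in families. The conjecture for arbitrary trivial extensions remains open.
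\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite-dimensional algebra $B$ is \emph{periodic} if some syzygy $\Omega^n_{B^\e}(B)$ with $n\ge1$ is isomorphic to $B$, and \emph{twisted periodic} if this holds up to twisting by an automorphism. The periodicity conjecture of Erdmann and Skowro\'nski \cite{ES} predicted that the two notions agree. It was recently disproved by Enomoto \cite{En}. His algebras $\Lambda(q)$ have dimension $36$ and are all twisted periodic; $\Lambda(1)$ is periodic, but $\Lambda(q)$ is not when $q$ has infinite order. Thus the conjecture fails in every characteristic, and periodicity is not constant in families of twisted periodic algebras.

For the trivial extension $T(A)=A\oplus DA$ the problem can be expressed in terms of $A$. Throughout, $A$ is a basic ring-indecomposable finite-dimensional algebra over an algebraically closed field $k$. If $\gldim A<\infty$, then $A$ is \emph{twisted fractionally Calabi--Yau} when
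\begin{equation}\label{tcy}
(DA)^{\otimes^{\mathbf L}_A\ell}\simeq{}_\phi A_1[m]\quad\text{in }\D(A^\e)
\end{equation}
for some $\ell\ge1$, $m\in\Z$ and $\phi\in\Aut(A)$, called the \emph{twist}. It is \emph{fractionally Calabi--Yau} if one can take $\phi=1$; see \cite[Proposition 4.3]{HI}. By the main results of Chan, Darp\"o, Iyama and Marczinzik \cite[Theorems 1.3, 1.4]{CDIM}, $T(A)$ is (twisted) periodic if and only if $\gldim A<\infty$ and $A$ is (twisted) fractionally Calabi--Yau. So the periodicity conjecture for trivial extensions is the following question of Herschend and Iyama.

\begin{question}[\cite{HI}, {\cite[Question 1.6]{CDIM}}]\label{Q}
Is every twisted fractionally Calabi--Yau algebra of finite global dimension fractionally Calabi--Yau?
\end{question}

The answer is positive if $\Out(A)$ is finite \cite[Corollary 1.5]{CDIM}, for instance for incidence algebras of lattices (compare \cite{Ro}). It is also positive over $\overline{\F}_p$, where every automorphism has finite order. Grant \cite{Gr} translated the question for $d$-representation-finite algebras into one about Nakayama automorphisms, and \cite{CIM} characterises the twisted property by means of higher Auslander algebras. We know of no earlier result that restricts the twist itself.

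Our first main result removes the twist for large classes of algebras. We say that $A$ has \emph{only trivial gradings} if every homomorphism $\mathbb G_m\to\Aut(A)$ takes values in $\Inn(A)$. We say that $A$ \emph{lifts to characteristic zero} if it does so together with its simple modules; see Definition~\ref{lift}.

\begin{theorem}\label{main1}
Assume that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\operatorname{char}k=p>0$ and $A$ lifts to characteristic zero. This is the case if $\gldim A\le2$, if $A$ is Schurian, or if $p$ exceeds a bound depending only on $\dim_kA$.
\item $A$ has only trivial gradings.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $T(A)$ is periodic.
\item $T(A)$ is twisted periodic.
\item Every $T(A)$-module has complexity at most one.
\item $\gldim A<\infty$ and $A$ is fractionally Calabi--Yau.
\item $\gldim A<\infty$ and $A$ is twisted fractionally Calabi--Yau.
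\end{enumerate}
\end{theorem}

By \cite[Theorems 1.3, 1.4]{CDIM}, one may replace $T(A)$ here by any orbit algebra $\widehat A/G$ of the repetitive category, where $G$ is admissible and contains a positive power of the Nakayama automorphism.

Theorem~\ref{main1} is deduced from our second main result, which holds for all algebras in characteristic zero. Its statement uses the finitely generated group $\Gamma(\phi)\subset k^\times$ of \emph{cycle eigenvalues}. These are the products of eigenvalues of $\phi$ along closed walks (Section~\ref{sec:cycle}).

\begin{theorem}[Theorems~\ref{torus} and \ref{algebraic}]\label{main2}
Let $\operatorname{char}k=0$, and let $A$ be twisted fractionally Calabi--Yau of finite global dimension, with twist $\phi$.
\begin{enumerate}[\rm(a)]
\item The identity component $\Out^0(A)$ of $\Out(A)$ is a torus.
\item $\Gamma(\phi)$ consists of algebraic numbers.
\item $T(A)$ is periodic if and only if $\Gamma(\phi)$ consists of roots of unity.
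\end{enumerate}
\end{theorem}

In \cite[Question 1.10]{CDIM} it is asked whether $\Out(A)$ must be finite. Part (a) shows that in characteristic zero this is so precisely when $A$ has only trivial gradings. Part (b) excludes the behaviour of Enomoto's family.

\begin{corollary}\label{family}
Let $\operatorname{char}k=0$. Consider a family of algebras $A_z=\bigoplus_ike_i\oplus J$ over an irreducible variety, where the multiplication on the radical $J=\bigoplus_{i,j}e_iJe_j$ depends regularly on $z$. Among the algebras $T(A_z)$ that are twisted periodic, either all are periodic or none is.
\end{corollary}

We do not settle Question~\ref{Q} in full. Two cases are left: a cycle eigenvalue which is an algebraic number of infinite order, and algebras in positive characteristic which do not lift.

Our strategy is modelled on that of Pink and Roessler \cite{PR}, who studied cohomology jump loci in Picard varieties through the map $L\mapsto L^p$ in characteristic $p$. Here the Picard variety is replaced by $\Out(A)$, and the Deligne--Illusie theorem by a Smith formula for Hochschild homology. That formula comes from work of Kaledin \cite{Ka}, Lipshitz--Treumann \cite{LT}, Lawson \cite{La} and Mathew \cite{Ma}. On a split torus the $p$-th power map is the Frobenius map, which is why we obtain algebraic numbers rather than roots of unity.

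Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:smith} derives the Smith formula in the form we need. Theorem~\ref{main2} is proved in Sections~\ref{sec:out} and \ref{sec:alg}, and Theorem~\ref{main1} and Corollary~\ref{family} in Section~\ref{sec:per}. Examples are given in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions and basic facts}
We fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents of $A$, and put $J=\rad A$ and $\Theta=DA$. Tensor products are derived, and $M^{r}$ denotes the $r$-th tensor power of a bimodule $M$ over its algebra. For an automorphism $g$ of an algebra $E$ we write $E_g={}_gE_1$. We denote by $\HH(E,M)$ the Hochschild complex relative to the base ring, and by $\dim\HH_*(E,M)$ the total dimension of its homology.

A dg algebra $E$ is \emph{smooth} if it is perfect over $E^\e$, and \emph{proper} if it is perfect over the base ring. If $\gldim A<\infty$, then $A$ has projective dimension $\gldim A$ over $A^\e$ \cite{Ha}, so it is smooth. In this case $\Theta$ is invertible with inverse $\mathbf R\!\Hom_{A^\e}(A,A^\e)$ (see \cite[Lemma 4.1]{Ke}), and therefore
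\begin{equation}\label{dual}
\HH_{-i}(A,\Theta^{-1}\otimes_AM)\simeq\HH^i(A,M).
\end{equation}

In characteristic zero we shall often descend data to a finitely generated subring $R\subset k$. To \emph{enlarge} $R$ means to replace it by a larger such subring. By enlarging $R$ we can make finitely many finitely generated modules free, and make $R$ smooth over $\Z$. Then every homomorphism from $R$ to a perfect field $\kappa$ of characteristic $p$ lifts to $W_2(\kappa)$. Moreover, $R$ admits a homomorphism to $\F_p$ for infinitely many $p$: map $R$ to a number field and use the completely split primes.

\subsection{The twist and its cycle eigenvalues}\label{sec:cycle}
Assume \eqref{tcy}. Since $A_g\otimes_A\Theta\simeq\Theta\otimes_AA_g$ for all $g$, the class of $\phi$ is central in $\Out(A)$. Replacing $\ell$ by a multiple replaces $\phi$ by a power, and $A$ is fractionally Calabi--Yau if and only if $\phi$ has finite order in $\Out(A)$. After passing to a power and composing with an inner automorphism, we may and do assume that $\phi(e_i)=e_i$ for all $i$.

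Consider a closed walk $i_0,i_1,\dots,i_r=i_0$. For each step choose either an eigenvalue of $\phi$ on $e_{i_{s-1}}Ae_{i_s}$, or the inverse of an eigenvalue of $\phi$ on $e_{i_s}Ae_{i_{s-1}}$. We call the product of these $r$ scalars a \emph{cycle eigenvalue}. Since $A$ is ring-indecomposable, the cycle eigenvalues form a subgroup $\Gamma(\phi)$ of $k^\times$. It is finitely generated, and $\Gamma(\phi^r)=\{c^r\mid c\in\Gamma(\phi)\}$.

Let $\phi=\phi_s\phi_u$ be the Jordan decomposition in $\Aut(A)$, and let $\T_\phi$ be the Zariski closure of $\langle\phi_s\rangle$.

\begin{lemma}\label{cycle}
\begin{enumerate}[\rm(a)]
\item Every element of $\Gamma(\phi)$ has the form $\chi(\phi_s)$, where $\chi$ is a character of $\T_\phi$ that is trivial on $\T_\phi\cap\Inn(A)$.
\item $\Gamma(\phi)$ is finite if and only if $\phi_s$ has finite order in $\Out(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
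The group $\T_\phi$ acts on each eigenspace of $\phi_s$ by a character, so a closed walk with chosen eigenvalues defines a character $\chi$ of $\T_\phi$. Suppose that $g\in\T_\phi$ is conjugation by $x$. Then $x$ commutes with all $e_i$, so $x=cy$ with $c=\sum_ic_ie_i$, $c_i\in k^\times$, and $y\in1+\bigoplus_ie_iJe_i$. The elements $c$ and $y$ commute, and conjugation by $y$ is unipotent. As $g$ is semisimple, it is conjugation by $c$. Thus $g$ acts on $e_iAe_j$ as $c_i/c_j$, and $\chi(g)=1$. This proves (a) and the ``if'' part of (b).

If $\Gamma(\phi^r)$ is trivial, then taking products along walks from a fixed vertex yields scalars $c_i$ such that $\phi_s^r$ acts on $e_iAe_j$ as $c_i/c_j$. So $\phi_s^r$ is inner.
\end{proof}

\subsection{Twisted Hochschild cohomology}
Assume that $\gldim A<\infty$, and put $h(g)=\dim\HH^*(A,A_g)$ for $g\in\Aut(A)$. A finite projective resolution of the bimodule $A$ shows that each $\dim\HH^i(A,A_g)$ is an upper semicontinuous function of $g$.

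\begin{lemma}\label{jump}
There is an open neighbourhood of $1$ in $\Aut(A)$ in which every $g$ with $h(g)\ge h(1)$ is inner.
\end{lemma}

\begin{proof}
Near $1$ we have $\dim\HH^i(A,A_g)\le\dim\HH^i(A,A)$ for all $i$. Hence $h(g)\ge h(1)$ forces equality for $i=0$. On the reduced locally closed set where this equality holds, the spaces
\[\HH^0(A,A_g)=\{x\in A\mid g(a)x=xa\text{ for all }a\in A\}\]
form a vector bundle. A local section with value $1_A$ at $g=1$ is invertible nearby.
\end{proof}

\section{A Smith formula for Hochschild homology}\label{sec:smith}

Let $\kappa$ be a perfect field of characteristic $p$, let $E$ be a dg $\kappa$-algebra, and let $M$ be an $E$-bimodule. The complex $\HH(E,M^p)$ is the realisation of a simplicial object $[r]\mapsto(M\otimes E^{\otimes r})^{\otimes p}$, and the cyclic group $C_p$ acts on it by rotating the $p$ blocks.

For a complex $V$ with a $C_p$-action, let $V^{tC_p}$ be the Tate construction, and put $\tau(V)=\dim_\kappa\pi_0(V^{tC_p})$. Suppose that $V$ has finite-dimensional total homology. The Tate spectral sequence gives $\tau(V)\le\dim H_*(V)$, and equality holds if the action on the complex $V$ is trivial.

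\begin{proposition}\label{smith}
Let $E$ be smooth and proper, and let $M$ be a perfect bimodule. Assume that the pair $(E,M)$ lifts to $W_2(\kappa)$, and that $\HH_*(E,M)$ is concentrated in an interval of degrees $[a,a+2p]$. Then
\[\dim\HH_*(E,M)=\tau\big(\HH(E,M^p)\big)\le\dim\HH_*(E,M^p).\]
\end{proposition}

This is a combination of arguments from \cite{La} and \cite{Ma}, which we spell out for completeness. We use the following facts about topological Hochschild homology.
\begin{enumerate}[\rm(T1)]
\item $\pi_*\THH(\kappa)=\kappa[\sigma]$ with $|\sigma|=2$ (B\"okstedt). The functor $\THH(-,-)$ is symmetric monoidal, and $\THH(E,M)\otimes_{\THH(\kappa)}\kappa\simeq\HH(E,M)$.
\item Put $Y=\tau_{\le2p-2}\THH(\kappa)$. The map of $\mathbb E_\infty$-rings $\THH(W_2(\kappa))\to Y$ factors through $\kappa$ \cite[Section 3]{Ma}.
\item The Tate diagonal \cite[Chapter III]{NS} induces a map $\THH(E,M)\to\THH(E,M^p)^{tC_p}$ which is natural in the pair $(E,M)$ and lax symmetric monoidal; see \cite{La} and \cite[Section 6]{KMN}.
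\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{smith}]
Composing the map in (T3) with the projection to $\HH(E,M^p)^{tC_p}$, we obtain a natural map of $\kappa^{tC_p}$-modules
\begin{equation}\label{frob}
\THH(E,M)\otimes_{\THH(\kappa)}\kappa^{tC_p}\longrightarrow\HH(E,M^p)^{tC_p}.
\end{equation}
Both sides are exact in $M$. For the right-hand side this holds because the cross terms in the $p$-th power of an extension are induced from the trivial subgroup, as in \cite[Proposition III.1.1]{NS}.

The map \eqref{frob} is an equivalence for the pair $(\kappa,\kappa)$, hence for $(\kappa,N)$ whenever $N$ is a perfect complex. The map of pairs $(\kappa,E)\to(E,E\otimes_\kappa E)$, $x\mapsto x\otimes1$, induces equivalences on $\THH$ and on the $p$-fold Hochschild complexes, by cyclic invariance. As $E$ is proper, \eqref{frob} is therefore an equivalence for the free bimodule, and hence for every perfect $M$. The same reduction shows that $X=\THH(E,M)$ is a perfect $\THH(\kappa)$-module.

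We claim that $X$ is free. By (T1), it is a finite sum of shifts of $\THH(\kappa)$ and of modules $\THH(\kappa)/\sigma^r$. Let $(\widetilde E,\widetilde M)$ be a lift. By (T1) and (T2),
\[X\otimes_{\THH(\kappa)}Y\simeq\big(\THH(\widetilde E,\widetilde M)\otimes_{\THH(W_2(\kappa))}\kappa\big)\otimes_\kappa Y,\]
whose homotopy is free over $\pi_*Y=\kappa[\sigma]/\sigma^p$. This excludes summands with $r<p$. A summand with $r\ge p$ would give two nonzero classes of $\HH_*(E,M)$ whose degrees differ by $2r+1>2p$. This proves the claim.

So $X$ is free of rank $\dim\HH_*(E,M)$. By \eqref{frob}, $\HH(E,M^p)^{tC_p}$ is free of the same rank over $\kappa^{tC_p}$. Since each $\pi_i\kappa^{tC_p}$ is one-dimensional, the assertion follows.
\end{proof}

\section{The outer automorphism group}\label{sec:out}

In this section $\operatorname{char}k=0$. Our aim is the following result.

\begin{theorem}\label{torus}
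If $A$ is twisted fractionally Calabi--Yau of finite global dimension, then $\Out^0(A)$ is a torus.
\end{theorem}

For a flat affine group scheme $H$ over $R$, let $\D(BH)$ be the symmetric monoidal $\infty$-category of complexes with an $H$-action, that is, of quasi-coherent complexes on $BH$. We write all groups multiplicatively, including $\Ga$.

\subsection{Actions of the additive group}

\begin{proposition}\label{additive}
Let $R\subset k$ be finitely generated, let $\T$ be a diagonalisable group of finite type, and put $H=\T\times\Ga$. Let $E$ be an algebra in $\D(BH_R)$ which is smooth and proper over $R$. Then, for all $t\in\T(k)$ and $v\in\Ga(k)$, we have over $k$
\[\dim\HH_*(E,E_{tv})=\dim\HH_*(E,E_t).\]
\end{proposition}

\begin{proof}
The action of $\T$ is a grading of $E$ by the character group $X$; we call its degrees \emph{weights}. Replacing $\T$ by the closure of $\langle t\rangle$, we may assume that $w(t)\ne1$ for all nonzero $w\in X$. Enlarge $R$ so that $t$ and $v$ are defined over $R$, and so that the perfect complexes $V=\HH(E,E_t)$ and $\HH(E,E_{tv})$ have free homology. Let $b$ and $b'$ be their total ranks. We must show that $b=b'$.

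(1) We first equip $V$ with a circle action. Any automorphism $g$ acts as the identity on $\HH_*(E,E_g)$, while $t$ acts in weight $w$ as the scalar $w(t)$. Hence $V$ is concentrated in weight zero. The weight zero part of the Hochschild simplicial object is a cyclic object, with rotation
\[a_0\otimes\dots\otimes a_r\mapsto\pm\,t(a_r)\otimes a_0\otimes\dots\otimes a_{r-1}.\]
To see this coherently, take the cyclic bar construction of the covering category of $E$, which has object set $X$ and a free $X$-action, and tensor it with $R$ along $R[X]\to R$, $w\mapsto w(t)$. This takes place in $\D(B\mathbb G_{a,R})$. Thus $V$ carries an action of $S^1\times\Ga$, compatible with base change.

(2) Let $R\to\F_p$ be a homomorphism, where $R$ is smooth over $\Z$ and $p$ is large. Let $V_{p,v}$ be the reduction of $V$, with $C_p$ acting through the homomorphism $C_p\to S^1\times\Ga(\F_p)$ that sends the generator to $(e^{2\pi i/p},v^{-1})$. We claim that
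\begin{equation}\label{modp}
b'=\tau(V_{p,v})\quad\text{and}\quad b=\tau(V_{p,1}).
\end{equation}
Over $\F_p$ we have $t^p=t$ and $v^p=1$. Represent the reduction of $E$ by an $X$-graded dg algebra with a strict action of $C_p$, the generator acting as $v$. Put $g=tv$ and $M=E_g$.

In $(M\otimes E^{\otimes r})^{\otimes p}$, apply $g^{-i}$ to the $i$-th block, for $0\le i<p$. This removes the twist from the multiplication between consecutive blocks, and leaves the twist $g^p=t$ between the last block and the first. So it identifies our simplicial object with the $p$-fold edgewise subdivision of the Hochschild object of $E_t$. It carries the rotation of blocks to $g^{-1}\rho$, where
\[\rho(c_0|\cdots|c_{p-1})=\pm(tc_{p-1}|c_0|\cdots|c_{p-2}).\]
Only weight zero has homology. In weight zero, $g^{-1}=v^{-1}$, and $\rho$ gives the action of $C_p\subset S^1$. Hence $\HH(E,M^p)\simeq V_{p,v}$ equivariantly. The pair $(E,M)$ lifts to $\Z/p^2$, and the homological amplitude of $\HH(E,M)$ does not depend on $p$. So Proposition~\ref{smith} gives the first equality in \eqref{modp}. The second is the case $v=1$.

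(3) The $S^1$-action on $V_k$ is trivial. As explained in \cite[Section 3]{Ma}, it suffices to show that the $S^1$-Tate spectral sequence degenerates. Otherwise, its first nonzero differential is a nonzero matrix over $R$, and we may invert one of its entries. Then the spectral sequence also fails to degenerate over $\F_p$. By \cite[Lemma IV.4.12]{NS},
\[\tau(V_{p,1})=\dim\pi_0V_{\F_p}^{tS^1}+\dim\pi_1V_{\F_p}^{tS^1}<b,\]
contradicting \eqref{modp}.

(4) The action of $S^1\times\Ga$ on $V_k$ is trivial. In characteristic zero, $\D(B\Ga)$ is a full subcategory of $\D(k[\xi])$, where $\xi$ spans the Lie algebra. Since $k[\xi]$ is a free algebra, it suffices to show that $\xi$ vanishes in the ring of homotopy classes of $S^1$-equivariant endomorphisms of $V_k$. By (3), this ring acts faithfully on $\pi_*V_k^{tS^1}=H_*(V_k)[u^{\pm1}]$, and $\xi$ is nilpotent in it. So it is enough to see that each point of $\Ga(k)$ acts trivially on $\pi_*V_k^{tS^1}$.

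This is the usual homotopy invariance of periodic cyclic homology. The coaction $E_k\to E_k\otimes k[s]$ induces a map $V_k\to V_k\otimes\HH(k[s])$. The $S^1$-complex $\HH(k[s])$ is the sum of $k$ and an induced one, because $\operatorname{char}k=0$. Hence all evaluations of $s$ induce the same map on $S^1$-Tate constructions.

(5) Since $V$ has bounded homology, each cohomology group of $BS^1\times B\Ga$ with coefficients in $V$ commutes with the filtered colimit over subrings of $k$. After enlarging $R$, the equivariant equivalence $H_*(V_k)\simeq V_k$ from (4), whose source has the trivial action, is therefore defined over $R$. Then $C_p$ acts trivially on $V_{p,v}$, and \eqref{modp} gives $b'=\tau(V_{p,v})=b$.
\end{proof}

\subsection{A cyclic cover of $A$}
To apply this to Hochschild cohomology, we pass to an algebra that plays the role of the canonical cover of a variety with torsion canonical bundle. Such covers are familiar for fractional Calabi--Yau categories; see for example \cite{Pe}. We need an equivariant version that takes the twist into account.

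\begin{proposition}\label{inner}
Assume that $\gldim A<\infty$ and that \eqref{tcy} holds. Let $H=\T\times\Ga$ act on $A$ by automorphisms, where $\T$ is a torus, and assume that $\phi$ is the action of an element of $H(k)$. Then $\Ga$ acts by inner automorphisms.
\end{proposition}

\begin{proof}
(1) Replace $A$ by $A^{\otimes_k\ell}$ with the diagonal action. This does not affect the conclusion: restricting bimodules to one tensor factor and applying the Krull--Schmidt theorem shows that $g^{\otimes\ell}$ is inner only if $g$ is. We may thus assume that $m=\ell d$ with $d\in\Z$. Choose $\psi\in H(k)$ such that $\psi^\ell$ acts as $\phi$.

Let $\mathcal B$ be the monoidal $\infty$-category of $A$-bimodules in $\D(BH)$. It contains $\Theta$, and also $A_g$ for $g\in H(k)$, since $H$ is commutative. For a regular cocycle $z:H\to Z(A)^\times$, it contains the bimodule $A\langle z\rangle$, which is $A$ with the action $g*a=z(g)g(a)$. These objects commute with each other up to isomorphism. Indeed, $g$ gives an isomorphism $N\simeq{}_gN_g$ for every $N\in\mathcal B$, and $Z(A)$ acts on $\Theta$ in the same way from both sides.

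The $\ell$-th power of $\Theta\otimes_AA_{\psi^{-1}}[-d]$ has underlying bimodule $A$, so it is isomorphic to some $A\langle z\rangle$. Write $Z(A)^\times=k^\times\times(1+\rad Z(A))$. The second component of $z$ has an $\ell$-th root, obtained with the logarithm. The first is a character of $\T$. It has an $\ell$-th root after we pull back the action along the $\ell$-th power map of $\T$ and lift $\psi$. Therefore
\[F=\Theta\otimes_AA_{\psi^{-1}}\otimes_AA\langle z^{-1/\ell}\rangle[-d]\]
satisfies $F^\ell\simeq A$ in $\mathcal B$.

(2) Put $N=\ell^2$. Choose $R\subset k$ containing $1/N$ and the $N$-th roots of unity, over which $A$, a finite projective bimodule resolution of $A$, the action, $\psi$ and $z^{1/\ell}$ are defined. The complex $F^\ell$ is perfect over $R$. After enlarging $R$, it has homology only in degree zero, and this homology is the equivariant bimodule $A$. We now work over $R$.

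The invertible objects of $\mathcal B$ form a grouplike monoid $\mathcal P$. As $A$ has no negative self-extensions in $\mathcal B$, we have $\pi_i\mathcal P=0$ for $i\ge2$. So the only obstruction to lifting $\Z/\ell\to\pi_0\mathcal P$, $j\mapsto F^j$, to a monoidal functor lies in $H^3(\Z/\ell,\pi_1\mathcal P)$. Every class in this group is the product of a class in degree one, which is killed by $\ell$, with a generator of $H^2(\Z/\ell,\Z)$. The inflation of this generator to $\Z/N$ is divisible by $\ell$. Hence the obstruction vanishes on $\Z/N$, and we obtain a $\Z/N$-graded algebra
\[E=\bigoplus_{j\in\Z/N}F^j\]
in $\D(BH_R)$, with $A$ in degree zero and with multiplication inducing $F^i\otimes_AF^j\simeq F^{i+j}$. The grading is an action of $\mu_N$, so $E$ is an algebra in $\D(B(\mu_N\times H)_R)$.

By invertibility of the Fourier matrix of $\Z/N$ over $R$, the maps $x\otimes y\mapsto\zeta(x)y$ give an isomorphism of $E$-bimodules
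\begin{equation}\label{galois}
E\otimes_AE\simeq\bigoplus_{\zeta\in\mu_N}E_\zeta.
\end{equation}
The left-hand side is perfect because $A$ is smooth. Thus $E$ is smooth, and it is clearly proper.

(3) Over $k$, the isomorphism \eqref{galois} gives, for $g\in H(k)$,
\[\bigoplus_{j\in\Z/N}\HH(A,A_g\otimes_AF^j)\simeq\HH(A,E_g)\simeq\bigoplus_{\zeta\in\mu_N}\HH(E,E_{\zeta g}).\]
Take $g=\psi^{-1}v$ with $v\in\Ga(k)$. By Proposition~\ref{additive} for the group $\mu_N\times\T$, the total dimension of the right-hand side does not depend on $v$. The dimension of each summand on the left is upper semicontinuous in $v$, so each of them is constant. For $j=-1$ we have $A_g\otimes_AF^{-1}\simeq\Theta^{-1}\otimes_AA_v[d]$ as bimodules. By \eqref{dual}, $h(v)$ is constant. Lemma~\ref{jump} shows that a nonempty open subset of $\Ga$ acts by inner automorphisms, and hence so does $\Ga$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
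After replacing $\phi$ by a power, $\T=\T_\phi$ is a torus. The element $\phi_u$ lies in the image of a homomorphism $\Ga\to\Aut(A)$ commuting with $\T$. By Proposition~\ref{inner}, $\phi_u$ is inner, so we may assume that $\phi=\phi_s\in\T$.

The image of $\T$ in $\Out(A)$ is central, because $\phi$ is. Hence the centraliser $C$ of $\T$ in $\Aut^0(A)$ maps onto $\Out^0(A)$ \cite[11.14]{Bo}. A unipotent element $x$ of $\Out^0(A)$ therefore lifts to a unipotent element of $C$, which lies in the image of a homomorphism $\Ga\to C$. Proposition~\ref{inner} gives $x=1$. A connected linear algebraic group without nontrivial unipotent elements is a torus.
\end{proof}

\section{The cycle eigenvalues are algebraic}\label{sec:alg}

\begin{theorem}\label{algebraic}
Let $\operatorname{char}k=0$, and let $A$ be twisted fractionally Calabi--Yau of finite global dimension, with twist $\phi$. Then $\Gamma(\phi)\subset\overline{\mathbb Q}$. Moreover, $A$ is fractionally Calabi--Yau if and only if $\Gamma(\phi)$ is finite.
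\end{theorem}

\begin{proof}
By Theorem~\ref{torus}, $\phi_u$ is inner. So the second assertion follows from Lemma~\ref{cycle}(b). For the first, we may assume that $\phi=\phi_s$ and, after passing to a power, that $\T=\T_\phi$ is a torus. By Lemma~\ref{cycle}(a), we must show that $c=\chi(\phi)$ is algebraic for each character $\chi$ trivial on $\T\cap\Inn(A)$. Suppose that $c$ is transcendental.

(1) Choose $R\subset k$ over which $A$, a finite projective bimodule resolution of $A$, the action of $\T$, the point $\phi$ and the isomorphism \eqref{tcy} are defined. Then $\HH^*(A,A_t)$ is computed, for all points $t$ of $\T_R$ at once, by a finite complex of free $R[\T]$-modules. The total dimension of its cohomology at a point depends only on the rank of the differential there. Let $I\subset R[\T]$ be the ideal of minors defining the locus $Z$ where this dimension is at least the number $h(1)$ computed over $k$. Then $Z$ contains the unit section.

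By Lemma~\ref{jump}, $\chi=1$ on a neighbourhood of $1$ in $Z_k$. So there is $f\in k[\T]$ with $f(1)\ne0$ such that a power of $f\cdot(\chi-1)$ lies in $Ik[\T]$. Enlarge $R$ so that this holds in $R[\T]$, that $f(1)$ is a unit, and that $R$ is smooth over $\Z$ and flat over the polynomial ring $\Z[c]$.

(2) Choose a large prime $p\equiv1\pmod\ell$. Let $\kappa$ be an algebraic closure of the residue field at a generic point of $\operatorname{Spec}R/pR$. By flatness, the image of $c$ in $\kappa$ is transcendental over $\F_p$. We now work over $\kappa$, and put $a=(p-1)/\ell$.

For $t\in\T(\kappa)$, the bimodule $M=\Theta^{-1}\otimes_AA_t$ lifts to $W_2(\kappa)$, and \eqref{tcy} gives
\[M^p\simeq\Theta^{-1}\otimes_AA_{\theta(t)}[-am],\qquad\text{where }\theta(t)=t^p\phi^{-a}.\]
The amplitude of $\HH_*(A,M)$ is bounded by the length of our resolution. Proposition~\ref{smith} and \eqref{dual} yield $h(t)\le h(\theta(t))$. Thus $\theta(Z_\kappa)\subset Z_\kappa$.

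(3) The map $\theta$ is a homeomorphism of $\T_\kappa$. The descending chain of closed sets $\theta^r(Z_\kappa)$ stabilises, so $\theta(Z_\kappa)=Z_\kappa$. Hence $\theta$ permutes the irreducible components of $Z_\kappa$. Let $Z_1$ be a component containing $1$. Since $f(1)\ne0$, we have $\chi=1$ on $Z_1$. Choose $r\ge1$ with $\theta^r(Z_1)=Z_1$. Then
\[1=\chi(\theta^r(1))=c^{-a(1+p+\dots+p^{r-1})}\quad\text{in }\kappa.\]
This contradicts the transcendence of $c$ over $\F_p$.
\end{proof}

Theorem~\ref{main2} follows from Theorems~\ref{torus} and \ref{algebraic} together with \cite[Theorem 1.3]{CDIM}.

\section{Application to periodicity}\label{sec:per}

In this section $k$ has arbitrary characteristic.

\begin{definition}\label{lift}
Let $O$ be a complete discrete valuation ring of characteristic zero with residue field $k$. A \emph{lift} of $A$ is an $O$-algebra $\widetilde A=\bigoplus_iOe_i\oplus\widetilde J$, free of finite rank, with orthogonal idempotents $e_i$ of sum $1$ and an ideal $\widetilde J$, which reduces to $A=\bigoplus_ike_i\oplus J$. We say that $A$ \emph{lifts to characteristic zero} if it has a lift after extending $k$ to some algebraically closed field.
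\end{definition}

Extending $k$ in this way changes neither $\Gamma(\phi)$ nor the order of $\phi$ in $\Out(A)$.

\begin{proposition}\label{special}
Let $A$ be twisted fractionally Calabi--Yau of finite global dimension, with twist $\phi$. Let $\widetilde A$ be a lift over $O$, let $K$ be the fraction field of $O$, and put $A'=\widetilde A\otimes_O\overline K$. Then $A'$ is basic, ring-indecomposable and twisted fractionally Calabi--Yau of finite global dimension. It has a twist $\phi'$ such that $\Gamma(\phi')$ consists of units of the valuation ring of $\overline K$ and reduces onto $\Gamma(\phi)$.
\end{proposition}

\begin{proof}
A minimal projective resolution of the bimodule $\widetilde A$ reduces to one of $A$, so it is finite. Hence $\widetilde A$ is smooth over $O$, and $\gldim A'<\infty$.

Every $A'$-module is defined over a finite extension of $K$, and contains a lattice over the valuation ring $O'$ of that extension. This lattice has a finite resolution by sums of the modules $e_i\widetilde A\otimes_OO'$. So the Grothendieck group of $A'$ is generated by $n$ elements, and the $n$ one-dimensional modules annihilated by $\widetilde J$ are all the simple modules. Thus $A'$ is basic with primitive idempotents $e_i$. It is ring-indecomposable, since $\dim e_iA'e_j=\dim e_iAe_j$.

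The complex $L=\Hom_O(\widetilde A,O)^\ell[-m]$ is perfect over $O$ and reduces to $A_\phi$. It is therefore a bimodule in degree zero which is free over $O$. Lifting the generator $1$ of $A_\phi$ identifies $L$ with $\widetilde A$ as a right module. The left action then defines an automorphism $\phi'$ of $\widetilde A$ lifting $\phi$, and $L\simeq\widetilde A_{\phi'}$. Conjugating by $\sum_ie_i\phi'(e_i)$, which reduces to $1$, we may assume that $\phi'$ fixes each $e_i$. The eigenvalues of $\phi'$ on $e_i\widetilde Ae_j$ are units, and they reduce to those of $\phi$ on $e_iAe_j$.
\end{proof}

\begin{proposition}\label{liftable}
Let $\operatorname{char}k=p>0$. Then $A$ lifts to characteristic zero in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $\HH^3(A,J)=0$, for example if $\gldim A\le2$.
\item Each $e_iJe_j$ has a basis such that every product of two basis elements is a scalar multiple of a basis element. This holds if $A$ is Schurian, that is, if $\dim e_iAe_j\le1$ for all $i,j$.
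\item $p>p_0$, where $p_0$ depends only on $\dim_kA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $S=\bigoplus_ike_i$. We lift the associative $S$-bimodule map $J\otimes_SJ\to J$ successively to the rings $W_r(k)$. At each step, the associator of an arbitrary lift is a $3$-cocycle of the complex $\Hom_{S^\e}(J^{\otimes_S*},J)$, which computes $\HH^*(A,J)$. So it can be removed by changing the lift. In the limit we obtain a lift over $W(k)$.

(b) Each associativity condition is an equality between two products of structure constants. The Teichm\"uller map $k\to W(k)$ is multiplicative, so it preserves these conditions.

(c) There are finitely many possibilities for $n$ and the numbers $\dim e_iJe_j$. For each of them, the associative multiplications on $J$ form an affine scheme of finite type over $\Z$. These schemes become flat after inverting all primes up to some $p_0$. For $p>p_0$, the point defined by $A$ therefore has a generisation of characteristic zero. This specialisation is realised by a discrete valuation ring. We may complete this ring and enlarge its residue field to an algebraically closed field containing $k$.
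\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem~\ref{main1}]
The examples listed in (a) are given by Proposition~\ref{liftable}. By \cite[Theorems 1.3, 1.4]{CDIM}, we have (i)$\Leftrightarrow$(iv) and (ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(v). It remains to show (v)$\Rightarrow$(iv).

The element $\phi_u$ has finite order in $\Out(A)$. In positive characteristic this holds for every unipotent element, and in characteristic zero it follows from Theorem~\ref{torus}. So it suffices to prove that $\phi_s$ has finite order in $\Out(A)$.

In case (b), the identity component of $\T_\phi$ is generated by its one-parameter subgroups, so it consists of inner automorphisms. The assertion follows.

In case (a), take $\phi'$ as in Proposition~\ref{special}. By Theorem~\ref{algebraic}, $\Gamma(\phi')$ consists of algebraic numbers, and their reductions are algebraic over $\F_p$. Thus $\Gamma(\phi)$ is a finitely generated subgroup of $\overline{\F}_p^\times$, hence finite. Now apply Lemma~\ref{cycle}(b).
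\end{proof}

\begin{proof}[Proof of Corollary~\ref{family}]
Suppose that $T(A_z)$ is twisted periodic. Choose a discrete valuation ring that dominates the local ring at $z$ and has the same fraction field. After completion and extension of the residue field, the family gives a lift of $A_z$. Its generic fibre $A'$ is a scalar extension of the generic member of the family.

By Theorem~\ref{algebraic}, $\Gamma(\phi')\subset\overline{\mathbb Q}$. The residue field has characteristic zero, so reduction is injective on $\overline{\mathbb Q}$. By Proposition~\ref{special}, $\Gamma(\phi)$ is finite if and only if $\Gamma(\phi')$ is. Hence $T(A_z)$ is periodic if and only if the generic member is fractionally Calabi--Yau, and this condition does not involve $z$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
A ring-indecomposable $d$-representation-finite algebra of global dimension at most $d$ is twisted fractionally Calabi--Yau \cite[Theorem 1.1]{HI}. Herschend and Iyama asked whether it is fractionally Calabi--Yau \cite[Remark 1.6]{HI}; see also \cite[Question 6.17]{Gr}. For $d=2$, Theorem~\ref{main1}(a) gives a positive answer over every algebraically closed field of positive characteristic.
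\end{example}

\begin{example}
Let $P$ be a finite connected poset, and twist the multiplication of its incidence algebra by a class in $H^2(P,k^\times)$. The resulting algebra $A$ is Schurian. It need not be defined over a finite field, and $\Out(A)$ contains $H^1(P,k^\times)$, which may be infinite. So \cite[Corollary 1.5]{CDIM} does not apply in general. By Theorem~\ref{main1}(a), the periodicity conjecture holds for $T(A)$ whenever $\operatorname{char}k>0$.
\end{example}

\begin{example}
Finite global dimension is essential in Theorem~\ref{main2}. For $q\in k^\times$, the self-injective algebra $k\langle x,y\rangle/(x^2,y^2,xy-qyx)$ satisfies \eqref{tcy} with $\ell=1$ and $m=0$. Its twist has the cycle eigenvalue $q$, which may be transcendental.
\end{example}

By Theorem~\ref{main2}, what remains of Question~\ref{Q} in characteristic zero is the following arithmetic problem.

\begin{question}
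Can the twist of a twisted fractionally Calabi--Yau algebra of finite global dimension have a cycle eigenvalue in $\overline{\mathbb Q}^\times$ which is not a root of unity?
\end{question}

\end{document}
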